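\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\bb}{\mathrm b}
\newcommand{\init}{\mathrm{in}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{$\bullet$ #1}}}

\begin{document}

\title[Exact decay and sub-exponential equilibria]{Exact decay for kinetic equations with sub-exponential local equilibria}
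\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of linear kinetic equations on the whole space, with Fokker-Planck or scattering collisions and a sub-exponential local equilibrium. To leading order, every nonnegative solution in the natural $\LL^2$ space is the sum of a heat flow and of an explicit damped flow of its large velocities. Neither a velocity moment nor a finite mass is required. As a consequence, the decay exponent $\min\{d/2,k/\beta\}$ of Bouin, Dolbeault, Lafleche and Schmeiser is optimal in their class of data. In the Fokker-Planck case it improves with the spatial integrability of the data, up to the rate of the heat equation without any moment, and we find the optimal exponent. We also obtain decay estimates without exponential weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the large time behavior of the solution $f(t,x,v)$, with $x,v\in\R^d$, of
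\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\op Lf\,,\qquad f(0,\cdot,\cdot)=f^\init\,,
\end{equation}
in the setting of Bouin, Dolbeault, Lafleche and Schmeiser~\cite{BDLS}. The \emph{local equilibrium} is the probability density
\[
F(v)=C_\alpha\,e^{-\br v^\alpha}\,,\qquad\br v:=\sqrt{1+|v|^2}\,,\qquad0<\alpha<1\,,
\]
and $\op L$ is the \emph{Fokker-Planck} operator $\op L_1$ or the \emph{scattering} operator $\op L_2$,
\[
\op L_1f=\nabla_v\cdot\big(F\,\nabla_v(f/F)\big)\,,\qquad\op L_2f=\int_{\R^d}\bb(v,v')\,\big(f'F-fF'\big)\dd v'\,.
\]
A prime stands for evaluation at $v'$. The cross-section satisfies
\begin{gather}
\int_{\R^d}\big(\bb(v,v')-\bb(v',v)\big)\,F'\dd v'=0\,,\tag{H1}\label{H1}\\
\underline\bb\,\br v^{-\beta}\br{v'}^{-\beta}\le\bb(v,v')\le\overline\bb\,\min\big\{|v-v'|^{-\beta},|v-v'|^{-\gamma}\big\}\,,\tag{H2}\label{H2}
\end{gather}
where $\beta,\underline\bb,\overline\bb>0$, $0\le\gamma\le\beta$ and $\gamma<d$. When $\op L=\op L_1$ we set $\beta:=2\,(1-\alpha)$. These assumptions are in force throughout. The \emph{collision frequency} is
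\[
\nu(v):=\frac{\alpha^2}4\,\br v^{-\beta}\quad\mbox{if }\op L=\op L_1\,,\qquad\nu(v):=\int_{\R^d}\bb(v,v')\,F'\dd v'\quad\mbox{if }\op L=\op L_2\,.
\]
Treating the region $|v-v'|\ge\br v/2$ and its complement separately, we deduce from~\eqref{H2} that
\begin{equation}\label{eq:bmom}
\int_{\R^d}\big(\bb(v,v')+\bb(v',v)\big)\br{v'}^nF'\dd v'\le C_n\,\br v^{-\beta}\qquad\forall\,n\ge0\,.
\end{equation}
In both cases $\nu$ is therefore bounded above and below by multiples of $\br v^{-\beta}$.

With $\mathrm d\mu:=\mathrm dv/F$, $k\ge0$ and $p\in[1,2]$, let
\[
\|f\|_{k,p}^2:=\int_{\R^d}\|f(\cdot,v)\|_{\LL^p(\mathrm dx)}^2\,\br v^k\dd\mu\,,\qquad\|f\|_k:=\|f\|_{k,2}\,,\qquad\|f\|:=\|f\|_0\,.
\]
According to~\cite[Theorem~1]{BDLS}, if $f^\init\ge0$ has finite mass and $\|f^\init\|_k<\infty$ for some $k>0$, then
\begin{equation}\label{eq:BDLS}
\|f(t)\|^2=O\big(t^{-\min\{d/2,\,k/\beta\}}\big)\,.
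\end{equation}
This leaves open whether the loss for $k<\beta\,d/2$ really occurs, for which data it does, and what the solution looks like. We answer these questions by replacing~\eqref{eq:BDLS} with an asymptotic equality, valid under weaker assumptions.

Two profiles are involved. Let $D$ be the symmetric matrix such that
\[
D\xi\cdot\xi=\int_{\R^d}(v\cdot\xi)\,(-\op L)^{-1}(v\cdot\xi\,F)\dd v\,.
\]
It is well defined and positive definite (Lemma~\ref{lem:diffusion}). Let $G_t$ be the heat kernel with Fourier transform $e^{-tD\xi\cdot\xi}$. Let $\op K(t)$ be the Kolmogorov semigroup $e^{t(\Delta_v-v\cdot\nabla_x)}$ if $\op L=\op L_1$, and the free transport semigroup $e^{-tv\cdot\nabla_x}$ if $\op L=\op L_2$. With $\rho_n^\init:=\int\br v^nf^\init\dd v$ and $\rho^\init:=\rho_0^\init$, the \emph{macroscopic} and \emph{microscopic profiles} are
\[
f_\mac(t):=(G_t*\rho^\init)\,F\,,\qquad f_\mic(t):=\sqrt F\;\op K(t)\Big(e^{-t\nu}f^\init/\sqrt F\Big)\,.
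\]
In the scattering case, $f_\mic=e^{-t\nu}f^\init(x-tv,v)$ describes the particles which have not collided. In the Fokker-Planck case $f_\mic$ is explicit as well, by Kolmogorov's formula~\cite{Ko}
\begin{equation}\label{eq:Kolmogorov}
\op K(t)g(x,v)=\iint\mathcal G_{2t}(v-v')\,\mathcal G_{t^3/6}\big(x-x'-\tfrac t2(v+v')\big)\,g(x',v')\dd x'\dd v'\,,
\end{equation}
where $\mathcal G_s$ is the centered Gaussian density with covariance $s\,\mathrm{Id}$. Finally, we set
\[
\begin{array}{lll}
m:=3-\alpha\,,&\varepsilon(t):=t^{-\alpha/\beta}(\log t)^{3/2+1/\beta}&\mbox{if }\op L=\op L_1\,,\\[3pt]
m:=1+\beta\,,&\varepsilon(t):=0&\mbox{if }\op L=\op L_2\,.
\end{array}
\]

\begin{theorem}\label{th:main}
For any $N>0$ there is a constant $C$ such that, for any nonnegative $f^\init\in\LL^2(\mathrm dx\dd\mu)$ and any $t\ge2$, the solution of~\eqref{eq:main} satisfies
\begin{equation}\label{eq:expansion}
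\|(f-f_\mac-f_\mic)(t)\|\le C\Big(t^{-1/2}\,\|G_t*\rho_m^\init\|_{\LL^2}+\varepsilon(t)\,\|f_\mic(t)\|+t^{-N}\,\|f^\init\|\Big)\,.
\end{equation}
The same estimate holds with $(\log t)^{m/\alpha}\,\|f_\mac(t)\|$ in place of $\|G_t*\rho_m^\init\|_{\LL^2}$. If $f^\init\neq0$, then
\begin{equation}\label{eq:equivalent}
\lim_{t\to+\infty}\frac{\|f(t)\|^2}{\|f_\mac(t)\|^2+\|f_\mic(t)\|^2}=1\,.
\end{equation}
\end{theorem}

The factor $t^{-1/2}$ in~\eqref{eq:expansion} is optimal, as shown at the end of Section~\ref{sec:proof}. We make no such claim for $\varepsilon(t)$. By~\eqref{eq:equivalent}, finding a decay rate amounts to a computation on the initial datum. This leads to the exponent
\[
\zeta:=\begin{cases}
\min\big\{\frac d2\,,\ \frac k\beta+3\,d\,\big(\frac1p-\frac12\big)\big\}&\mbox{if }\op L=\op L_1\,,\\[4pt]
\min\big\{\frac d2\,,\ \frac k\beta\big\}&\mbox{if }\op L=\op L_2\,.
\end{cases}
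\]

\begin{corollary}\label{cor:rates}
Let $k\ge0$, $p\in[1,2]$ and $\mathcal N(f):=\|f\|_{\LL^1(\mathrm dx\dd v)}+\|f\|_k+\|f\|_{k,p}$. Consider nonnegative data with $\mathcal N(f^\init)<\infty$, and denote their mass by $M$.
\begin{enumerate}
\item[(i)] We have $\|f(t)\|^2\le C\,(1+t)^{-\zeta}\,\mathcal N(f^\init)^2$ for any $t\ge0$.
\item[(ii)] If $\zeta=d/2$, then $\|f(t)-M\,G_t\,F\|=o(t^{-d/4})$ and
\[
\lim_{t\to+\infty}(8\,\pi\,t)^{d/2}\,\|f(t)\|^2=M^2/\sqrt{\det D}\,.
\]
\item[(iii)] If $\zeta<d/2$ and $\eta(t)>0$ tends to $0$, then there is such a datum for which
\[
\limsup_{t\to+\infty}\,t^\zeta\,\|f(t)\|^2/\eta(t)=+\infty\,.
\]
\item[(iv)] If $\op L=\op L_2$ and $0<a\le d/2$, then $\|f(t)\|^2=O(t^{-a})$ if and only if $\|\one_{\br v>R}\,f^\init\|^2=O(R^{-a\beta})$ as $R\to+\infty$.
\end{enumerate}
\end{corollary}

For $p=2$ we recover~\eqref{eq:BDLS} and learn that its exponent cannot be improved in the class of data of~\cite{BDLS}. In the Fokker-Planck case, however, the loss only affects data whose fast particles are widely spread in space. For $p\le3/2$ \emph{the rate of the heat equation holds with $k=0$}, for every $\alpha\in(0,1)$. This covers any $f^\init\in\LL^2(\mathrm dx\dd\mu)$ with bounded support in $x$.

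The weight $1/F$ still imposes a fast decay in $v$. Our last result does without it.

\begin{theorem}\label{th:L1}
Let $f^\init\in\LL^1(\mathrm dx\dd v)$ be nonnegative with mass $M$, and let $n_q(v):=\|f^\init(\cdot,v)\|_{\LL^q(\mathrm dx)}$.
\begin{enumerate}
\item[(i)] As $t\to+\infty$, $\|f(t)-M\,G_t\,F\|_{\LL^1(\mathrm dx\dd v)}\to0$.
\item[(ii)] If $\op L=\op L_1$, then for any $q\in[1,\infty]$, $t\ge1$ and almost every $v$,
\[
\|f(t,\cdot,v)\|_{\LL^q(\mathrm dx)}\le C\,t^{-\frac d2(1-\frac1q)}\,\big(e^{t\op L_1}n_1\big)(v)\,.
\]
In particular, $\|f(t)\|_{\LL^q(\mathrm dx\dd v)}\le C\,M\,t^{-\frac d2(1-\frac1q)}$.
\item[(iii)] If $\op L=\op L_2$ and $n_2\in\LL^1(\mathrm dv)$, then for any $N>0$ and $t\ge1$,
\[
\int_{\R^d}\|f(t,\cdot,v)\|_{\LL^2(\mathrm dx)}\dd v\le C_N\Big(M\,t^{-d/4}+\int_{\R^d}\frac{n_2(v)}{(1+t\,\nu(v))^N}\dd v\Big)\,.
\]
\end{enumerate}
The constants do not depend on $f^\init$.
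\end{theorem}

Let us compare these results with earlier ones. When $\op L$ has a spectral gap, the rate $t^{-d/2}$ was obtained in~\cite{BDMMS} by the $\LL^2$ hypocoercivity method of~\cite{DMS}. For $\alpha<1$, the bound~\eqref{eq:BDLS} is the one recorded in the classification of~\cite{BDZ}. Algebraic tails are treated in~\cite{BDL}, and quantitative diffusion limits on finite macroscopic time intervals in~\cite{BM}. Lin, Wang and Wu~\cite{LWW} study the Fokker-Planck case for data with compact support in $x$. For $\alpha<1$ they need an additional exponential weight and do not obtain the fluid structure. Ca\~nizo, Mischler and Tassi~\cite{CMT} recently proved convergence to the heat profile in $\LL^p_x\LL^r_v$ for operators whose solutions have an explicit representation (BGK, and Fokker-Planck type operators with linear friction). They ask for results under structural assumptions on $\op L$. For the BGK operator they obtain a relative error $t^{-1/3}$ and expect $t^{-1/2}$. Our proof also covers this operator and gives $t^{-1/2}$ in $\LL^2(\mathrm dx\dd\mu)$: see the end of Section~\ref{sec:proof}.

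Several of our tools are borrowed. Microscopic coercivity is taken from~\cite{BDLS}, the mode-by-mode entropy is a variant of the one in~\cite{DMS,BDMMS}, and the splitting of the generator follows~\cite{GMM,KMN,BDLS}. The velocity cut-off which produces stretched exponential rates goes back to Caflisch~\cite{Ca}. Correctors are classical in diffusion limits~\cite{BSS,DGP}, and the separation of a particle-like part from a fluid-like part is in the spirit of Liu and Yu~\cite{LY}. The main new step is the analysis of an initial layer of polylogarithmic length, in which positivity allows us to control all velocity moments by the density alone. It replaces both Nash's inequality and the moment assumption. Theorem~\ref{th:L1}~(ii) rests on a separate argument, a pointwise comparison of each Fourier mode with the homogeneous equation.

Section~\ref{sec:entropy} contains the entropy estimates. Section~\ref{sec:weights} combines them with weighted estimates and constructs the correctors. Theorem~\ref{th:main}, Corollary~\ref{cor:rates} and Theorem~\ref{th:L1} are proved in Sections~\ref{sec:proof}, \ref{sec:rates} and~\ref{sec:L1}. Appendix~\ref{app:FP} identifies the microscopic profile in the Fokker-Planck case.

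\section{Entropy and entropy production, mode by mode}\label{sec:entropy}

The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on time, frequency or the initial datum. Let $\Phi(v):=\br v^\alpha$ and $\omega:=\sqrt F$. The function $g:=f/\omega$ solves
\[
\partial_tg+v\cdot\nabla_xg=\Lambda g\,,\qquad\Lambda g:=\omega^{-1}\,\op L(\omega\,g)\,.
\]
In the Fokker-Planck case $\Lambda=\Delta_v-V$, where
\begin{equation}\label{eq:V}
V=\tfrac14\,|\nabla\Phi|^2-\tfrac12\,\Delta\Phi=\nu+O\big(\br v^{-\beta-\alpha}\big)\,,\qquad|\nabla\Phi|^2\le4\,\nu\,.
\end{equation}
In the scattering case $\Lambda g=\omega\int\bb(v,v')\,\omega'g'\dd v'-\nu\,g$. The adjoint in $\LL^2(\mathrm dv)$ is given by $\Lambda^*(\varphi\,\omega)=\omega\,\op L^\dagger\varphi$, with
\[
\op L_1^\dagger\varphi=\Delta\varphi-\nabla\Phi\cdot\nabla\varphi\,,\qquad\op L_2^\dagger\varphi=\int_{\R^d}\bb(v',v)\,(\varphi'-\varphi)\,F'\dd v'\,.
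\]
In particular $\Lambda\omega=\Lambda^*\omega=0$. The semigroup $\op S(t):=e^{t(\Lambda-v\cdot\nabla_x)}$ is obtained from $\op K(t)$ by a bounded perturbation of the generator. It preserves positivity and contracts $\LL^2(\mathrm dx\dd v)$. The flow of~\eqref{eq:main} also extends to a mass preserving contraction of $\LL^1(\mathrm dx\dd v)$. After a Fourier transform in $x$, $\op S(t)$ acts on the mode $\xi$ as the contraction $\op S_\xi(t):=e^{t(\Lambda-iv\cdot\xi)}$ of $\LL^2(\mathrm dv)$. Differential inequalities are written for regular data, and their integrated forms extend by density.

For functions $y(v)$ and $g(x,v)$ we define
\[
|y|_\theta:=\|e^{\theta\Phi}y\|_{\LL^2(\mathrm dv)}\,,\qquad\|g\|_{(\theta)}:=\|e^{\theta\Phi}g\|_{\LL^2(\mathrm dx\dd v)}\,,
\]
so that $\|g\|_{(0)}=\|f\|$. We write $\mathcal X_\theta$ for the space with norm $|\cdot|_\theta$, $(\cdot,\cdot)$ for the scalar product of $\mathcal X_0$, and $y^\perp:=y-(y,\omega)\,\omega$. The microscopic coercivity estimate of~\cite[Lemma~2]{BDLS}, applied to the real and imaginary parts of $y$, states that
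\begin{equation}\label{eq:coercivity}
-\Re(\Lambda y,y)\ge c\,X^2\,,\qquad X^2:=\int_{\R^d}\br v^{-\beta}\,|y^\perp|^2\dd v\,.
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $\lambda(\xi):=|\xi|^2/(1+|\xi|^2)$. There is a quadratic form $\op H_\xi$ with $\frac12\,|y|_0^2\le\op H_\xi[y]\le2\,|y|_0^2$ such that $y(t)=\op S_\xi(t)y_0$ and $r(t):=(y(t),\omega)$ satisfy
\begin{gather}
\dt\op H_\xi[y]\le-\,c\,\big(X^2+\lambda(\xi)\,|r|^2\big)\,,\label{eq:H}\\
\dt|y^\perp|_0^2\le-\,c\,X^2+C\,|\xi|^2\,|r|^2\,,\qquad|\dot r|\le C\,|\xi|\,X\,.\label{eq:micro}
\end{gather}
\end{proposition}

\begin{proof}
Since $\int vF\dd v=0$, the flux $j:=\int v\,\omega\,y\dd v$ depends only on $y^\perp$, and $|j|\le C\,X$. We have $\dot r=-\,i\,\xi\cdot j$ and $|y^\perp|_0^2=|y|_0^2-|r|^2$. Hence~\eqref{eq:micro} follows from~\eqref{eq:coercivity} and Young's inequality.

With the positive definite matrix $\Theta:=\int v\otimes v\,F\dd v$, we find that
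\[
\dt j=-\,i\,r\,\Theta\xi+E\,,\qquad E:=\int_{\R^d}\big(\op L^\dagger v-i\,(v\cdot\xi)\,v\big)\,\omega\,y^\perp\dd v\,.
\]
By~\eqref{eq:bmom} or~\eqref{eq:V}, $|\op L^\dagger v|\le C\br v$, so that $|E|\le C\,(1+|\xi|)\,X$. The quantity $I:=\Re(i\,\bar r\,\xi\cdot j)$ therefore satisfies $|I|\le C\,|\xi|\,|y|_0^2$ and
\[
\dot I=\Theta\xi\cdot\xi\,|r|^2-|\xi\cdot j|^2+\Re(i\,\bar r\,\xi\cdot E)\ge c\,|\xi|^2\,|r|^2-C\,(1+|\xi|^2)\,X^2\,.
\]
It remains to take $\op H_\xi[y]:=|y|_0^2-\delta\,I/(1+|\xi|^2)$ with $\delta>0$ small.
\end{proof}

\section{Weighted \texorpdfstring{$\LL^2$}{L2} estimates and correctors}\label{sec:weights}

Let $\sigma:=\alpha/(\alpha+\beta)$. For data which are localized in velocity, Proposition~\ref{prop:entropy} gives the following decay estimates.

\begin{proposition}\label{prop:modes}
Let $0<\theta<1/4$. For any $y\in\mathcal X_\theta$, $\xi\in\R^d$ and $t\ge0$,
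\begin{gather}
|\op S_\xi(t)y|_0\le C\,\big(e^{-c\lambda(\xi)t}+e^{-ct^\sigma}\big)\,|y|_\theta\,,\label{eq:a}\\
|(\op S_\xi(t)y)^\perp|_0^2\le C\,e^{-ct^\sigma}\,|y|_\theta^2+C\,|\xi|^2\int_0^t|(\op S_\xi(s)y,\omega)|^2\dd s\,.\label{eq:b}
\end{gather}
If moreover $(y,\omega)=0$, then
\begin{equation}\label{eq:c}
|\op S_\xi(t)y|_0\le C\,e^{-ct^\sigma}\,|y|_\theta+C\,|\xi|\,t\,|y|_0\,.
\end{equation}
\end{proposition}

\subsection{A splitting of the collision operator}

We write $\Lambda=\op B+\op C$ as follows. If $\op L=\op L_1$, we set $\widetilde V:=\max\{V,\nu/2\}$, $\op B:=\Delta_v-\widetilde V$ and $\op C:=\widetilde V-V$. If $\op L=\op L_2$, we set $\op B:=-\,\nu$, so that $\op C$ is the gain term. Let
\[
\op U(t):=e^{t(\op B-v\cdot\nabla_x)}\,,\qquad\op U_\xi(t):=e^{t(\op B-iv\cdot\xi)}\,.
\]

\begin{lemma}\label{lem:splitting}
The following properties hold uniformly in $\xi\in\R^d$ and $t\ge0$.
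\begin{enumerate}
\item[(i)] The operator $\op C$ is bounded from $\mathcal X_{-1/4}$ to $\mathcal X_{1/4}$.
\item[(ii)] If $-1/4\le\theta'<\theta\le1/4$, then $|\op U_\xi(t)y|_{\theta'}\le C\,e^{-ct^\sigma}\,|y|_\theta$.
\item[(iii)] If $0\le\theta<1/4$, then $|\op S_\xi(t)y|_\theta\le C\,|y|_\theta$.
\end{enumerate}
The same bounds hold for $\op C$, $\op U(t)$ and $\op S(t)$ in the norms $\|\cdot\|_{(\theta)}$.
\end{lemma}

\begin{proof}
If $\op L=\op L_1$, then $\op C$ is the multiplication by a bounded function with compact support, by~\eqref{eq:V}. If $\op L=\op L_2$, the kernel of $e^{\Phi/4}\,\op C\,e^{\Phi/4}$ is at most
\[
C\,e^{-\Phi(v)/4}\,\big(1+|v-v'|^{-\gamma}\,\one_{|v-v'|<1}\big)\,e^{-\Phi(v')/4}\,,
\]
and Schur's test applies because $\gamma<d$. This proves (i).

Let $y(t)=\op U_\xi(t)y_0$ and $|\theta|\le1/4$. We claim that
\begin{equation}\label{eq:Lyapunov}
\dt|y|_\theta^2\le-\,\frac12\int_{\R^d}\nu\,e^{2\theta\Phi}\,|y|^2\dd v\,.
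\end{equation}
This is clear if $\op L=\op L_2$. If $\op L=\op L_1$, it follows from $\widetilde V-\theta^2\,|\nabla\Phi|^2\ge\nu/4$ and
\[
\Re\int e^{2\theta\Phi}\,\bar y\,\Delta y\dd v=-\int\big|\nabla(e^{\theta\Phi}y)\big|^2\dd v+\theta^2\int|\nabla\Phi|^2\,e^{2\theta\Phi}\,|y|^2\dd v\,.
\]
In particular $|y(t)|_\theta\le|y_0|_\theta$. For any $R>0$ and any function $z$,
\begin{equation}\label{eq:cutoff}
|\one_{\br v\le R}\,z|_{\theta'}^2\ge|z|_{\theta'}^2-e^{-2(\theta-\theta')R^\alpha}\,|z|_\theta^2\,.
\end{equation}
We write~\eqref{eq:Lyapunov} with $\theta'$ and use $\nu\ge c\,R^{-\beta}\,\one_{\br v\le R}$, \eqref{eq:cutoff} and Gr\"onwall's lemma to get
\[
|y(t)|_{\theta'}^2\le\big(e^{-ctR^{-\beta}}+e^{-2(\theta-\theta')R^\alpha}\big)\,|y_0|_\theta^2\,.
\]
The choice $R=t^{1/(\alpha+\beta)}$ gives (ii). Property (iii) follows from
\[
\op S_\xi(t)y=\op U_\xi(t)y+\int_0^t\op U_\xi(t-s)\,\op C\,\op S_\xi(s)y\dd s\,,
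\]
from $|\op C\,\op S_\xi(s)y|_{1/4}\le C\,|y|_0$ and from (ii). The last assertion is a consequence of Plancherel's identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modes}}

Let $y(s)=\op S_\xi(s)y$. By Lemma~\ref{lem:splitting}~(iii), $|y(s)^\perp|_\theta\le C\,|y|_\theta$. Fix $t>0$ and $R=t^{1/(\alpha+\beta)}$. Applying~\eqref{eq:cutoff} with $\theta'=0$ to $y(s)^\perp$, we obtain
\begin{align*}
X^2&\ge R^{-\beta}\,\big(|y(s)^\perp|_0^2-C\,e^{-2\theta t^\sigma}\,|y|_\theta^2\big)\,,\\
X^2+\lambda(\xi)\,|r|^2&\ge\min\{R^{-\beta},\lambda(\xi)\}\,\big(|y(s)|_0^2-C\,e^{-2\theta t^\sigma}\,|y|_\theta^2\big)\,.
\end{align*}
Since $t\,R^{-\beta}=t^\sigma$, Gr\"onwall's lemma on $[0,t]$ turns~\eqref{eq:H} into~\eqref{eq:a} and~\eqref{eq:micro} into~\eqref{eq:b}. Estimate~\eqref{eq:c} is trivial for $t\le1$. For $t\ge1$ it follows from~\eqref{eq:b}, from $|r(s)|\le|y|_0$, and from the bound $|r(t)|\le C\,|\xi|\,t\,|y|_0$ given by~\eqref{eq:micro} when $r(0)=0$.\qed

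\subsection{Correctors}

\begin{lemma}\label{lem:diffusion}
The matrix $D$ is well defined and positive definite. For $|\xi|\le1$ and $t\ge0$,
\[
\big|\op S_\xi(t)\omega-e^{-tD\xi\cdot\xi}\,\omega\big|_0\le C\,|\xi|\,e^{-ct|\xi|^2}+C\,e^{-ct^\sigma}\,.
\]
\end{lemma}

\begin{proof}
The space $\mathcal X:=\bigcap_{\theta<1/4}\mathcal X_\theta$ contains $\omega$ and is stable under multiplication by polynomials. Let $y\in\mathcal X$ with $(y,\omega)=0$. By~\eqref{eq:c}, Lemma~\ref{lem:splitting}~(iii) and H\"older's inequality, $t\mapsto|\op S_0(t)y|_\theta$ is integrable for any $\theta<1/4$. Hence $z=\int_0^\infty\op S_0(t)y\dd t$ belongs to $\mathcal X$ and solves $-\Lambda z=y$ with $(z,\omega)=0$. By~\eqref{eq:coercivity} it is the only solution of this problem in $\mathcal X_0$.

We can thus define a real vector valued function $\chi$ by $-\Lambda\chi=v\,\omega$ and $(\chi,\omega)=0$. By~\eqref{eq:coercivity},
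\[
q:=D\xi\cdot\xi=(\xi\cdot\chi,\,v\cdot\xi\,\omega)=-\big(\xi\cdot\chi,\,\Lambda(\xi\cdot\chi)\big)>0\qquad\mbox{if }\xi\neq0\,.
\]
Next we solve $\Lambda\psi=(v\cdot\xi)\,(\xi\cdot\chi)-q\,\omega$, whose right-hand side is orthogonal to $\omega$ and quadratic in $\xi$. With $w:=\omega-i\,\xi\cdot\chi+\psi$, we compute
\[
e_\xi:=(\Lambda-i\,v\cdot\xi+q)\,w=q\,(\psi-i\,\xi\cdot\chi)-i\,(v\cdot\xi)\,\psi\,.
\]
For $|\xi|\le1$, we have $|w-\omega|_{1/8}\le C\,|\xi|$ and $|e_\xi|_{1/8}\le C\,|\xi|^3$. Moreover
\[
\op S_\xi(t)w-e^{-tq}\,w=\int_0^te^{-(t-s)q}\,\op S_\xi(s)\,e_\xi\dd s\,.
\]
Using~\eqref{eq:a} and cutting the integral at $t/2$, we bound its norm in $\mathcal X_0$ by
\[
C\,|\xi|^3\,\big((1+t)\,e^{-ct|\xi|^2}+e^{-ct^\sigma}\big)\,,
\]
which has the required form after $c$ is decreased. We conclude by applying~\eqref{eq:a} to $w-\omega$.
\end{proof}

We also need a pointwise bound on the adjoint corrector. It represents the mean total displacement of a particle with initial velocity $v$.

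\begin{lemma}\label{lem:displacement}
There is a function $\op a:\R^d\to\R^d$ such that $-\op L^\dagger\op a=v$, $\int\op a\,F\dd v=0$ and $|\op a(v)|\le C\,\br v^m$.
\end{lemma}

\begin{proof}
If $\op L=\op L_1$, we take $\op a=\chi/\omega$. Each component $\chi_j$ is smooth, belongs to $\mathrm H^2(\R^d)$ and solves $(-\Delta+V)\,\chi_j=v_j\,\omega$. The function $W:=\br v^{3-\alpha}\,\omega$ satisfies
\[
(-\Delta+V)\,W=-\,\omega\,\op L_1^\dagger\br v^{3-\alpha}\sim\alpha\,(3-\alpha)\,|v|\,\omega\qquad\mbox{as }|v|\to+\infty\,.
\]
We choose $R$ and then $C$ so that $V>0$ and $C\,(-\Delta+V)\,W\ge|v|\,\omega$ for $|v|\ge R$, and $C\,W\ge|\chi_j|$ for $|v|\le R$. Testing against $(\pm\chi_j-C\,W)_+$ shows that $|\chi_j|\le C\,W$ everywhere.

If $\op L=\op L_2$, then $-\op L^\dagger=\nu\,(\mathrm{Id}-P)$, where $P\varphi:=\nu^{-1}\int\bb(v',v)\,\varphi'F'\dd v'$. By~\eqref{H1}, $P$ is a Markov operator, and $\nu\,F\dd v$ is an invariant measure. By~\eqref{H2} the kernel of $P$ is at least $c\,\br{v'}^{-\beta}F'$, so $P$ contracts the oscillation of bounded functions by a fixed factor less than one. The function $u:=v/\nu$ has zero average for the invariant measure, and $Pu$ is bounded by~\eqref{eq:bmom}. Hence $\sum_{n\ge1}P^nu$ converges uniformly. We take $\op a=u+\sum_{n\ge1}P^nu$, up to an additive constant.
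\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $\rho:=\int f\dd v$, $j:=\int v\,f\dd v$ and $J:=\int\op a\,f\dd v$. Their norms in $\LL^2(\mathrm dx)$ are at most $C\,\|f^\init\|$. Testing~\eqref{eq:main} against $1$ and $\op a$ gives
\begin{equation}\label{eq:moments}
\partial_t\rho+\nabla_x\cdot j=0\,,\qquad\partial_t\big(\rho-\nabla_x\cdot J\big)=\nabla_x^2:\int_{\R^d}\op a\otimes v\,f\dd v\,.
\end{equation}
The core of the proof is the following estimate, in terms of the corrected initial density $\varrho:=\rho^\init-\nabla_x\cdot J(0)$.

\begin{proposition}\label{prop:core}
Under the assumptions of Theorem~\ref{th:main}, for any $t\ge2$,
\[
\big\|g(t)-\op U(t)g^\init-(G_t*\varrho)\,\omega\big\|_{(0)}\le C\,\big(t^{-1/2}\,\|G_t*\rho^\init\|_{\LL^2}+t^{-N}\,\|f^\init\|\big)\,.
\]
\end{proposition}

\begin{proof}
The time $t$ is fixed. With a constant $A\ge1$ to be chosen at the end, we set
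\[
\ell:=A\log t\,,\quad\tau:=\ell^{1/\sigma}\,,\quad R:=\ell^{1/\alpha}\,,\quad\kappa:=\sqrt{\ell/t}\,,\quad Y:=\|G_t*\rho^\init\|_{\LL^2}\,.
\]
The estimate is trivial for bounded $t$. We may therefore assume that $\ell$ is large, that $4\,\tau\le t$ and that $\kappa\,R\,\tau\le1$. A quantity is called \emph{negligible} if it is at most $C\,e^{-c\ell}\,\|f^\init\|$, and a function is negligible if its $\LL^2$ norm is. We write $Q\preceq t^{-a}$ if
\[
Q\le C\,\ell^{\,C}\,t^{-a}\,Y+C\,e^{-c\ell}\,\|f^\init\|\,.
\]
In these definitions $c$ and $C$ do not depend on $A$. Both notions are stable under multiplication by powers of $\ell$. For a function $u$ of $x$ or of $(x,v)$, $[u]$ denotes the $\LL^2$ norm of its projection on the frequencies $|\xi|\le\kappa$.

\step{Step 1: removal of the large velocities.} By Lemma~\ref{lem:splitting},
\[
\|\op C\,\op U(s)g^\init\|_{(1/4)}\le C\,\|\op U(s)g^\init\|_{(-1/4)}\le C\,e^{-cs^\sigma}\,\|f^\init\|\,.
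\]
For $s\ge\tau$, let
\[
h(s):=\int_0^\tau\op S(s-s')\,\op C\,\op U(s')g^\init\dd s'=\op S(s-\tau)\,h(\tau)\,.
\]
Then $\|h(s)\|_{(1/8)}\le C\,\|f^\init\|$. By Duhamel's formula,
\begin{equation}\label{eq:step1}
g(s)-\op U(s)g^\init-h(s)=\int_\tau^s\op S(s-s')\,\op C\,\op U(s')g^\init\dd s'\quad\mbox{is negligible.}
\end{equation}
If $\varphi(v)$ has polynomial growth, then $\varphi\,\omega\in\mathcal X_{1/4}$. Since $\|\op U(s)g^\init\|_{(-1/4)}$ is negligible, we deduce that
\begin{equation}\label{eq:step1b}
\int_{\R^d}\varphi\,f(s)\dd v-(h(s),\varphi\,\omega)\quad\mbox{is negligible for any }s\ge\tau\,.
\end{equation}
The projection of $h(t)$ on $|\xi|>\kappa$ is negligible by~\eqref{eq:a}, and so is that of $G_t*\varrho$. It remains to estimate $[h(t)-(G_t*\varrho)\,\omega]$.

\step{Step 2: velocity moments in the initial layer.} We claim that, for a fixed $n\ge1$ and $|\varphi|\le\br v^n$,
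\begin{equation}\label{eq:step2}
\Big[\int_{\R^d}\varphi\,f(s)\dd v\Big]\preceq1\qquad\forall\,s\in[0,2\tau]\,.
\end{equation}
Since $f\ge0$, we have
\begin{equation}\label{eq:positivity}
\int_{\R^d}\br v^nf(s)\dd v\le R^n\,\rho(s)+\int_{\br v>R}\br v^nf(s)\dd v\,,
\end{equation}
and the last term is negligible by the Cauchy-Schwarz inequality. Let $\Gamma$ be the Gaussian with Fourier transform $e^{-|\xi|^2/\kappa^2}$. It satisfies $|\nabla\Gamma|\le C\,\kappa\,\Gamma*\Gamma$ and, since $\ell$ is large, $\Gamma\le C\,\ell^{d/2}\,G_t$. Let $z(s):=\|\Gamma*\rho(s)\|_{\LL^2}$. By the first equation in~\eqref{eq:moments} and by~\eqref{eq:positivity} with $n=1$,
\[
z(s)\le z(0)+C\,\kappa\int_0^s\big(R\,z(s')+e^{-c\ell}\,\|f^\init\|\big)\dd s'\,,\qquad z(0)\le C\,\ell^{d/2}\,Y\,.
\]
As $\kappa\,R\,\tau\le1$, Gr\"onwall's lemma yields $z(s)\preceq1$ on $[0,2\tau]$. Now~\eqref{eq:step2} follows from~\eqref{eq:positivity} and the inequality $[u]\le e\,\|\Gamma*|u|\,\|_{\LL^2}$.

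\step{Step 3: the solution at the end of the layer.} By~\eqref{eq:step1b} and~\eqref{eq:step2}, $[(h(s),\omega)]\preceq1$ for $s\in[\tau,2\tau]$. We apply~\eqref{eq:b} on this interval and integrate over $|\xi|\le\kappa$ to obtain
\begin{equation}\label{eq:step3}
[h(2\tau)^\perp]\preceq t^{-1/2}\,.
\end{equation}
Since $\op a\,\omega$ is orthogonal to $\omega$, it follows from~\eqref{eq:step1b} that $[J(2\tau)]\preceq t^{-1/2}$, so that $[\nabla_x\cdot J(2\tau)]\preceq t^{-1}$. We now integrate the second equation in~\eqref{eq:moments} over $[0,2\tau]$. The two derivatives on its right-hand side give a factor $\kappa^2$, and~\eqref{eq:step2} applies to $\op a\otimes v$ by Lemma~\ref{lem:displacement}. Thus $[\rho(2\tau)-\varrho]\preceq t^{-1}$ and, by~\eqref{eq:step1b},
\begin{equation}\label{eq:step3b}
[(h(2\tau),\omega)-\varrho]\preceq t^{-1}\,.
\end{equation}

\step{Step 4: the diffusive regime.} Each $\op S_\xi$ is a contraction, so~\eqref{eq:c} and~\eqref{eq:step3} give
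\[
[\op S(t-2\tau)\,h(2\tau)^\perp]\le[\op S(\tau)\,h(2\tau)^\perp]\le C\,e^{-c\ell}\,\|f^\init\|+C\,\kappa\,\tau\,[h(2\tau)^\perp]\preceq t^{-1}\,.
\]
Together with~\eqref{eq:step3b}, this shows that
\begin{equation}\label{eq:step4}
[h(t)-\op S(t-2\tau)(\varrho\,\omega)]\preceq t^{-1}\,.
\end{equation}
For $|\xi|\le\kappa$ we have $\tau\,|\xi|\le1$. By Lemma~\ref{lem:diffusion} there is $c_0\in(0,1)$ such that
\begin{align*}
\big|\op S_\xi(t-2\tau)\omega-e^{-tD\xi\cdot\xi}\,\omega\big|_0&\le C\,\big(|\xi|+\tau\,|\xi|^2\big)\,e^{-ct|\xi|^2}+C\,e^{-c\ell}\\
&\le C\,t^{-1/2}\,e^{-c_0tD\xi\cdot\xi}+C\,e^{-c\ell}\,.
\end{align*}
Up to a negligible term, we therefore have
\begin{equation}\label{eq:step4b}
[\op S(t-2\tau)(\varrho\,\omega)-(G_t*\varrho)\,\omega]\le C\,t^{-1/2}\,\big(\|G_{c_0t}*\rho^\init\|_{\LL^2}+[\nabla_x\cdot J(0)]\big)\,.
\end{equation}
Here $\|G_{c_0t}*\rho^\init\|_{\LL^2}\le C\,Y$, because $G_{c_0t}\le c_0^{-d/2}\,G_t$ and $\rho^\init\ge0$. Moreover $[\nabla_x\cdot J(0)]\preceq t^{-1/2}$ by~\eqref{eq:step2}.

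\step{Step 5: conclusion.} By Step~1, \eqref{eq:step4} and~\eqref{eq:step4b}, the norm to be estimated is at most
\[
C\,\big(t^{-1/2}+\ell^{\,C}\,t^{-1}\big)\,Y+C\,t^{-cA}\,\|f^\init\|\,.
\]
We choose $A$ such that $c\,A\ge N$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:main}.} By Lemma~\ref{lem:displacement}, $|J(0)|\le C\,\rho_m^\init$. Since $|\nabla G_t|\le C\,t^{-1/2}\,G_t*G_t$, we have
\[
\|G_t*(\varrho-\rho^\init)\|_{\LL^2}\le C\,t^{-1/2}\,\|G_t*\rho_m^\init\|_{\LL^2}\,.
\]
If $\op L=\op L_2$, then $\omega\,\op U(t)g^\init=f_\mic(t)$. If $\op L=\op L_1$, Lemma~\ref{lem:FP} in Appendix~\ref{app:FP} states that
\begin{equation}\label{eq:Umic}
\|\omega\,\op U(t)g^\init-f_\mic(t)\|\le C\,\big(\varepsilon(t)\,\|f_\mic(t)\|+t^{-N}\,\|f^\init\|\big)\,.
\end{equation}
As $0\le\rho^\init\le\rho_m^\init$, Proposition~\ref{prop:core} implies~\eqref{eq:expansion}. The variant with a logarithm follows from~\eqref{eq:positivity} with $s=0$ and $n=m$.

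Assume that $f^\init\neq0$. Then $\rho^\init$ dominates a nonnegative integrable function of positive mass, so that $\liminf_{t\to+\infty}t^{d/4}\,\|f_\mac(t)\|>0$. With $N>d/4$, the errors in~\eqref{eq:Umic} and in the logarithmic variant of~\eqref{eq:expansion} are $o(\|f_\mac\|+\|f_\mic\|)$. Finally, the scalar product of $f_\mac(t)$ and $\omega\,\op U(t)g^\init$ in $\LL^2(\mathrm dx\dd\mu)$ is at most
\[
C\,\|f^\init\|\,\|\op U(t)g^\init\|_{(-1/4)}\le C\,e^{-ct^\sigma}\,\|f^\init\|^2\,.
\]
This proves~\eqref{eq:equivalent}.\qed

\medskip We close this section with two remarks. First, \emph{the factor $t^{-1/2}$ in~\eqref{eq:expansion} is optimal}. Let $f^\init\ge0$ be bounded, with compact support and mass $M>0$. Then $f_\mic$ decays exponentially, the right-hand side of~\eqref{eq:expansion} is $O(t^{-d/4-1/2})$ for large $N$, and $\rho(t)=M\,G_t+o(t^{-d/4})$ in $\LL^2$. Hence $\|G_t*(\rho(2t)-\rho(t))\|_{\LL^2}$ is equivalent to $M\,\|G_3-G_2\|_{\LL^2}\,t^{-d/4}$. By~\eqref{eq:moments}, and since $f_\mac$ carries no flux, this quantity is at most $C\,t^{-1/2}\int_t^{2t}\|(f-f_\mac)(s)\|\dd s$. The left-hand side of~\eqref{eq:expansion} is therefore not $o(t^{-d/4-1/2})$.

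Second, in the scattering case the proofs of Theorem~\ref{th:main} and of~\eqref{eq:coercivity} only use that $F$ is a positive probability density with $\int vF\dd v=0$ and $F\le C\,e^{-\br v^\alpha}$. They also allow $\beta=\gamma=0$. The theorem thus applies to Gaussian equilibria and to the BGK operator $\bb\equiv1$, for which $m=1$ and
\[
\|f(t)-f_\mac(t)\|\le C\,t^{-\frac d4-\frac12}\,\big(\|\br vf^\init\|_{\LL^1(\mathrm dx\dd v)}+\|f^\init\|\big)\qquad\forall\,t\ge2\,.
\]

\section{Optimal rates: proof of Corollary~\ref{cor:rates}}\label{sec:rates}

\step{Proof of (i) and (ii).} We have $\|f_\mac(t)\|\le C\,M\,t^{-d/4}$ and, as for any integrable datum of the heat equation, $\|G_t*\rho^\init-M\,G_t\|_{\LL^2}=o(t^{-d/4})$. If $\op L=\op L_2$, then
\begin{equation}\label{eq:micL2}
\|f_\mic(t)\|^2=\iint e^{-2t\nu}\,|f^\init|^2\dd x\dd\mu\,.
\end{equation}
If $\op L=\op L_1$, we apply Young's inequality to~\eqref{eq:Kolmogorov}, first in $x$ and then in $v$, and obtain
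\[
\|f_\mic(t)\|^2\le C\,t^{-3d(\frac1p-\frac12)}\int_{\R^d}e^{-2t\nu}\,\|f^\init(\cdot,v)\|_{\LL^p(\mathrm dx)}^2\dd\mu\,.
\]
The function $t^{k/\beta}\,e^{-2t\nu(v)}$ is bounded by $C\,\br v^k$ and tends to $0$ for each $v$. In both cases, $t^\zeta\,\|f_\mic(t)\|^2$ is thus bounded by $C\,\mathcal N(f^\init)^2$ for $t\ge1$, and tends to $0$ by dominated convergence. Properties (i) and (ii) follow from Theorem~\ref{th:main}, from $\|f(t)\|\le\|f^\init\|$, and from $\|G_t\|_{\LL^2}^2=(8\,\pi\,t)^{-d/2}/\sqrt{\det D}$.

\step{Proof of (iii).} For $t\ge1$, we choose $v_t$ with $|v_t|=2\,t^{1/\beta}$ and define
\[
E_t:=\begin{cases}
\{|x|\le t^{3/2},\ |v-v_t|\le t^{1/2}\}&\mbox{if }\op L=\op L_1\,,\\
\{|x|\le1,\ |v-v_t|\le1\}&\mbox{if }\op L=\op L_2\,,
\end{cases}
\qquad u_t:=|E_t|^{-1/2}\,\one_{E_t}\,.
\]
On $E_t$ we have $t^{1/\beta}\le|v|\le3\,t^{1/\beta}$, since $\beta<2$ in the first case. Hence $e^{-t\nu}\ge c$ on $E_t$. The $\LL^1$ norm of $\omega\,u_t$ is at most $|E_t|^{1/2}\sup_{E_t}\omega\le C$. Computing the two other norms and using $\zeta<d/2$, we get $\mathcal N(\omega\,u_t)^2\le C\,t^\zeta$. The norm $\|\op K(t)u_t\|_{(0)}$ is a positive constant: for $\op L_1$ this follows from the Galilean and scaling invariances of~\eqref{eq:Kolmogorov}, and for $\op L_2$ the operator $\op K(t)$ is an isometry.

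Let $t_n\to+\infty$ be such that $t_n\ge1$ and $\eta(t_n)\le8^{-n}$, and let
\[
f^\init:=\sum_{n\ge1}2^{-n}\,t_n^{-\zeta/2}\,\omega\,u_{t_n}\,.
\]
Then $\mathcal N(f^\init)<\infty$. By positivity, $\|f_\mic(t_n)\|^2\ge c\,4^{-n}\,t_n^{-\zeta}$, and we conclude with~\eqref{eq:equivalent}.

\step{Proof of (iv).} By~\eqref{eq:equivalent}, $\|f(t)\|^2=O(t^{-a})$ if and only if $\|f_\mic(t)\|^2=O(t^{-a})$. Let $\mathcal T(R):=\|\one_{\br v>R}\,f^\init\|^2$. By~\eqref{eq:micL2} and Fubini's theorem,
\[
c\,\mathcal T\big(t^{1/\beta}\big)\le\|f_\mic(t)\|^2\le C\int_0^\infty e^{-cs}\,\mathcal T\big((t/s)^{1/\beta}\big)\dd s\,,
\]
which gives both implications.\qed

\section{Data with finite mass: proof of Theorem~\ref{th:L1}}\label{sec:L1}

\subsection{Convergence in \texorpdfstring{$\LL^1$}{L1}}

By density and $\LL^1$ contraction, we may assume that $f^\init$ is bounded with compact support. The functions $f(t)\ge0$ and $M\,G_t\,F$ have the same mass. For any $A>0$, the Cauchy-Schwarz inequality on $\{|x|\le A\sqrt t\}$ gives
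\begin{align*}
\|f(t)-M\,G_t\,F\|_{\LL^1}&=2\,\|(M\,G_t\,F-f(t))_+\|_{\LL^1}\\
&\le2\,M\int_{|x|>A}G_1\dd x+C\,A^{d/2}\,t^{d/4}\,\|f(t)-M\,G_t\,F\|\,.
\end{align*}
The last term tends to $0$ by Corollary~\ref{cor:rates}~(ii). Letting $A\to+\infty$ proves (i).

\subsection{The Fokker-Planck case}

The next lemma gives the exponential decay of each nonzero mode, with no loss of weight. The exponents $2$ and $2/3$ are those of Taylor dispersion and enhanced dissipation (see~\cite{BCD} for these effects in a kinetic setting). The proof extracts a non-degenerate component at each time step, a device known from local limit theorems~\cite{McD}.

\begin{lemma}\label{lem:pointwise}
Let $\op L=\op L_1$ and $\lambda_1(\xi):=\min\{|\xi|^2,|\xi|^{2/3}\}$. Then, pointwise in $v$,
\[
|\op S_\xi(t)y|\le C\,e^{-c\lambda_1(\xi)t}\,\op S_0(t)|y|\,.
\]
\end{lemma}

\begin{proof}
Let $B$ be the Brownian motion with generator $\Delta$. The Feynman-Kac formula reads
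\[
\op S_\xi(s)y(v)=\E\Big[e^{-\int_0^sV(v+B_{s'})\dd s'}\,e^{-i\xi\cdot\int_0^s(v+B_{s'})\dd s'}\,y(v+B_s)\Big]\,.
\]
The mode $\op K_\xi(s)$ of $\op K(s)$ is given by the same formula with $V=0$. With $a:=\|V\|_{\LL^\infty}$, we infer that $|\op S_\xi(s)y|\le\op S_0(s)|y|\le e^{as}\,\op K_0(s)|y|$ and
\[
\big|\op S_\xi(s)y-e^{-as}\,\op K_\xi(s)y\big|\le\op S_0(s)|y|-e^{-as}\,\op K_0(s)|y|\,.
\]
By~\eqref{eq:Kolmogorov}, $|\op K_\xi(s)y|\le e^{-s^3|\xi|^2/12}\,\op K_0(s)|y|$. Combining these inequalities, we find
\[
|\op S_\xi(s)y|\le\Big(1-e^{-2as}\,\big(1-e^{-s^3|\xi|^2/12}\big)\Big)\,\op S_0(s)|y|\,.
\]
For $s=\min\{1,|\xi|^{-2/3}\}$ we have $s^3\,|\xi|^2=s\,\lambda_1(\xi)\le1$, so the factor in parentheses is at most $e^{-cs\lambda_1(\xi)}$. We iterate this estimate $\lfloor t/s\rfloor$ times, and bound $\op S_\xi$ by $\op S_0$ on the remaining interval.
\end{proof}

To prove (ii), we may again assume that $f^\init$ is bounded with compact support. Since $|\hat f^\init(\xi,v)|\le n_1(v)$, Lemma~\ref{lem:pointwise} gives
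\[
|\hat f(t,\xi,v)|\le C\,e^{-c\lambda_1(\xi)t}\,\big(e^{t\op L_1}n_1\big)(v)\,.
\]
For $t\ge1$, $\int e^{-c\lambda_1(\xi)t}\dd\xi\le C\,t^{-d/2}$, which settles the case $q=\infty$. The case $q=1$ is the identity $\int f(t)\dd x=e^{t\op L_1}n_1$, and the other cases follow by H\"older's inequality. The kernel of $e^{\op L_1}$ is at most $e^a\,\mathcal G_2(v-v')\,\omega(v)/\omega(v')$, which is bounded because $\Phi$ is Lipschitz. For $t\ge1$, the norms of $e^{t\op L_1}n_1$ in $\LL^1$ and $\LL^\infty$ are thus at most $C\,M$. This proves the last assertion of (ii).

\subsection{The scattering case}

We split off the lower bound in~\eqref{H2}, as in Nummelin's construction for Markov chains~\cite{Nu}. Let $\op T:=v\cdot\nabla_x$,
\[
\op Qf:=\underline\bb\,\br v^{-\beta}\,F\int_{\R^d}\br{v'}^{-\beta}f'\dd v'\,,\qquad\widetilde{\op L}:=\op L_2-\op Q\,,\qquad\tilde f(s):=e^{s(\widetilde{\op L}-\op T)}f^\init\,.
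\]
The gain kernel of $\widetilde{\op L}$ is nonnegative. Minkowski's inequality in the Duhamel series gives
\begin{equation}\label{eq:Minkowski}
\|\tilde f(s,\cdot,v)\|_{\LL^q(\mathrm dx)}\le\big(e^{s\widetilde{\op L}}n_q\big)(v)\,,\qquad q=1,2\,.
\end{equation}
By the same argument, $e^{s(\op L_2-\op T)}$ is a contraction for the norm $\|f\|_*:=\int\|f(\cdot,v)\|_{\LL^2(\mathrm dx)}\dd v$. We may therefore assume that $t\ge4$, and also that $N$ is an integer.

The semigroup $e^{s\widetilde{\op L}}$ gives the law of a killed jump process. This process stays at $v$ for an exponential time with parameter $\nu(v)$ and then jumps according to the sub-Markov kernel
\[
\widetilde P(v,\mathrm dv')=\nu(v)^{-1}\,\big(\bb(v',v)-\underline\bb\,\br v^{-\beta}\br{v'}^{-\beta}\big)\,F'\dd v'\,.
\]
We have $\widetilde P1\le\vartheta$ for some $\vartheta\in(0,1)$, and $\widetilde P(\nu^{-N})\le C$ by~\eqref{eq:bmom}. The lifetime is $T=\sum_{n\ge0}T_n$, where $T_n$ is the holding time after the $n$-th jump, set to $0$ if the process has been killed. Starting from $v$, we have $\E[T_n^N]=N!\,\widetilde P^n(\nu^{-N})(v)$, which is at most $C\,\vartheta^{n-1}$ for $n\ge1$. By Minkowski's inequality $\E[T^N]\le C\,\nu(v)^{-N}$, so that $\mathbb P(T>s)\le C\,(1+s\,\nu(v))^{-N}$. With~\eqref{eq:Minkowski}, this yields
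\begin{equation}\label{eq:survival}
\|\tilde f(t/2)\|_*\le C\int_{\R^d}(1+t\,\nu)^{-N}\,n_2\dd v\,.
\end{equation}

Let us write $\op Q\tilde f(s)=u(s,x)\,\br v^{-\beta}F$, with $u\ge0$. The total killed mass $\int_0^\infty\!\int\op Q\,e^{s\widetilde{\op L}}n_q\dd v\dd s$ is at most $\int n_q\dd v$. Hence~\eqref{eq:Minkowski} also gives
\begin{equation}\label{eq:source}
\int_0^\infty\|u(s)\|_{\LL^q}\dd s\le C\int_{\R^d}n_q\dd v\,,\qquad q=1,2\,.
\end{equation}
By Duhamel's formula,
\[
f(t)=e^{\frac t2(\op L_2-\op T)}\tilde f(t/2)+\int_0^{t/2}e^{(t-s)(\op L_2-\op T)}\big(u(s)\,\br v^{-\beta}F\big)\dd s\,.
\]
The first term is controlled by~\eqref{eq:survival}. By $\|\cdot\|_*\le\|\cdot\|$, Theorem~\ref{th:main} and~\eqref{eq:micL2}, the norm of the integrand is at most $C\,t^{-d/4}\,\|u(s)\|_{\LL^1}+C\,t^{-N}\,\|u(s)\|_{\LL^2}$. Since $t^{-N}\le C\,(1+t\,\nu)^{-N}$, estimate~\eqref{eq:source} completes the proof of (iii).\qed

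\appendix
\section{Large velocities in the Fokker-Planck case}\label{app:FP}

At time $t$, the velocities which contribute to $\op U(t)g^\init$ are at least of order $t^{1/\beta}$, up to a logarithm. Diffusion changes them by about $t^{1/2}$, which is much less because $\beta<2$. The damping rate can therefore be frozen at the initial velocity.

\begin{lemma}\label{lem:FP}
If $\op L=\op L_1$, then~\eqref{eq:Umic} holds for any $N>0$, any $t\ge2$ and any nonnegative $f^\init\in\LL^2(\mathrm dx\dd\mu)$.
\end{lemma}

\begin{proof}
With $B$ as in the proof of Lemma~\ref{lem:pointwise}, let
\[
Z(x,v):=\Big(x+t\,v+\int_0^tB_s\dd s,\ v+B_t\Big)\,,\qquad w(v):=\exp\Big(-\int_0^t\widetilde V(v+B_s)\dd s\Big)\,.
\]
For each path, $Z$ is a measure preserving bijection of $\R^{2d}$. By the Feynman-Kac formula,
\[
\op U(t)g^\init=\E\big[(w\,g^\init)\circ Z^{-1}\big]\,,\qquad f_\mic(t)/\omega=\E\big[(e^{-t\nu}g^\init)\circ Z^{-1}\big]\,.
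\]
Let $\ell:=A\log t$ and $R:=(t/\ell)^{1/\beta}$. We may assume that $t$ is so large that $\sqrt{t\,\ell}\le R/2$. The event $\Omega:=\{\sup_{s\le t}|B_s|\le\sqrt{t\,\ell}\}$ satisfies $\mathbb P(\Omega^c)\le C\,e^{-c\ell}$. Since $w\le1$, the contribution of $\Omega^c$ to either expectation has norm at most $C\,e^{-c\ell}\,\|f^\init\|$.

Consider now a path in $\Omega$. If $\br v\le R$, then $\br{v+B_s}\le2\,R$, and both $w(v)$ and $e^{-t\nu(v)}$ are at most $e^{-ctR^{-\beta}}=e^{-c\ell}$. If $\br v>R$, then $\br\cdot\ge R/2$ on the segment from $v$ to $v+B_s$. We have $|\widetilde V-\nu|\le C\,\br v^{-\beta-\alpha}$ by~\eqref{eq:V}, and $|\nabla\nu|\le C\,\br v^{-\beta-1}$. Using $1/\beta-1/2=\alpha/\beta$, we get
\[
\Big|\int_0^t\widetilde V(v+B_s)\dd s-t\,\nu(v)\Big|\le C\,\ell\,\big(R^{-\alpha}+R^{-1}\sqrt{t\,\ell}\,\big)\le C_A\,\varepsilon(t)\,.
\]
On $\Omega$, and for every $v$, we thus have
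\[
|w-e^{-t\nu}|\le C_A\,\varepsilon(t)\,e^{-t\nu}+e^{-c\ell}\,,
\]
with $c$ independent of $A$. We multiply by $g^\init\ge0$, compose with $Z^{-1}$ and take the expectation. Choosing $A$ such that $c\,A\ge N$ gives~\eqref{eq:Umic}.
\end{proof}

\end{document}
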